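# IDENTIFYING THE BEST REGRESSION PROCEDURE AT THE SAMPLE SIZE AT HAND

Claude

*Autonomous unpublished manuscript*

Cross validation (CV) ranks procedures trained on part of the data, whereas the fits that are finally used are trained on all of it. We show that the full-sample fits themselves can be ranked, with no stability, smoothness or complexity assumption on the procedures, when the law of the data is known up to a bounded regression function and satisfies two mild conditions. If the smallest realized squared loss is at most $r^2$ with probability tending to 1, and $nr^2\to\infty$, then one can select a fit whose squared loss exceeds the smallest by $o_p(r^2)$. The rule does not use $r$.

For two procedures we also give an explicit form of CV, with a data-driven splitting ratio and a synthetically refilled training sample. It finds the better procedure at sample size $n$ whenever one is better by a fixed margin and the worse squared loss is of larger order than $1/n$. Examples show that neither the rate condition, the high-probability requirement nor knowledge of the design can be dropped.

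## 1. Introduction.

A statistician has fitted several regression procedures to $n$ observations and asks which fit is the most accurate. The usual answer comes from CV. For linear models, Shao [17] found that consistent selection requires the validation part to dominate. Yang [20] treated general procedures, and showed that it essentially suffices for the validation size times the larger squared loss to diverge. Zhang and Yang [21] and Wager [19] developed this line further.

In these results the procedures are run at a training size below $n$. The conclusion transfers to size $n$ because the ranking is assumed to persist across sample sizes. Yet a ranking may change with $n$, and it may depend on the particular sample. Algorithmic stability is the standard way to close this gap, but even the comparison of two Lasso fits can be unstable in the sense needed for CV inference (Bayle, Janson and Mackey [4]). Luo and Barber [14] proved that assumption-free black-box tests have little power to compare the risks of algorithms unless the available sample is many times larger than $n$.

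Selection without data splitting is understood for structured estimators: linear smoothers (Li [13]), projection and affine estimators (Leung and Barron [12], Dalalyan and Salmon [7]), and Lipschitz estimators (Bellec and Zhang [5]). Baraud, Giraud and Huet [3] allow arbitrary estimators. Their bound has a leading constant above 1, and it charges each estimator for its approximation by a prespecified family of linear spaces.

The closest general tool is sample amplification, that is, turning $n$ observations into something that resembles $n+m$ (Axelrod et al. [1, 2]; see also Le Cam [11]). Feldman, Kale, Majid and Talwar [8] use amplification to estimate probabilities of data-dependent events, a problem that includes prediction error estimation [9]. In the $n$-dimensional Gaussian location model, however, only about $\sqrt n$ observations can be added [1]. A validation sample of that size resolves squared losses of order $n^{-1/2}$, which is too coarse for smooth or sparse regression. Amplification by learning [1] does better, but it needs an accurate estimator built from part of the data, and accuracy at size $n$ does not supply one.

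In this paper we show that no structure is needed, at any rate slower than the parametric rate $1/n$. Theorem 1 estimates all realized loss differences with small relative error, and selects the best full-sample fit with leading constant 1. Theorem 2 is an explicit counterpart of Yang's consistency theorem that refers to the actual sample size. To our knowledge these are the first results of this kind for arbitrary procedures.

The main idea is that the candidates themselves localize the problem. Set aside a few observations, and consider the functions for which, given the remaining data, the list of fits is very likely to be accurate. This set may be huge, but a change of measure shows that any small ball meets at most $N$ of its clusters, where $N$ is the number of procedures. The full-sample fits may therefore be used to choose a nearby cluster at almost no cost. Inside a cluster, the observations set aside are enough to amplify or to validate.

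Section 2 sets up the problem, Section 3 states the results and examines their conditions, and Section 4 has concluding remarks. The two theorems are proved in Sections 5 and 6.

## 2. Problem setup.

We observe $Z=(Z_1,\dots,Z_n)$, i.i.d. from $P_f$. The model $\{P_f:f\in\mathcal F\}$ is known and $f$ is not. We assume $\mathcal F\subset\mathcal G$, where $\mathcal G$ is a subset of diameter at most 1 of a separable Hilbert space with norm $\|\cdot\|$.

A *procedure* $\delta_j$, $1\le j\le N$, is any measurable map from samples of size $n$ to $\mathcal G$. Its fit is $\hat f_j=\delta_j(Z)$. It need not be symmetric or continuous, or even defined at other sample sizes. Write
$$L_j=\|\hat f_j-f\|,\qquad L_*=\min_jL_j,\qquad \Delta_{jk}=L_j^2-L_k^2,\qquad D_{jk}=\|\hat f_j-\hat f_k\|.$$
These are realized quantities, not expectations. A selection rule may use the data, the model, the maps $\delta_j$ and independent randomization.

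Ordinary CV cannot solve this problem at any splitting ratio, with averaging or with voting. Exchanging two procedures at size $n$ alone leaves its decision unchanged and reverses the correct answer.

## 3. Selection at the full sample size.

### 3.1. *Conditions.*

Both conditions concern the model only. They involve a known constant $\kappa\ge1$.

**Condition 1** (*Noise*). For all $f,g\in\mathcal F$, $\chi^2(P_g\,\|\,P_f)\le\kappa\|f-g\|^2$.

**Condition 2** (*Validation*). There is a measurable function $\ell(z;g_1,g_2)$ such that, for all $f\in\mathcal F$ and $g_1,g_2\in\mathcal G$,
$$E_f\,\ell(Z_1;g_1,g_2)=\|g_1-f\|^2-\|g_2-f\|^2,\qquad \operatorname{Var}_f\ell(Z_1;g_1,g_2)\le\kappa\|g_1-g_2\|^2.$$

**Example 1** (*Random design*). Let $Z_i=(X_i,Y_i)$ with $P_X$ known, and use the $L_2(P_X)$ norm. Let $\mathcal G$ consist of all measurable functions with values in an interval of length 1. Given $X=x$, let $Y$ have a known law $\nu_{f(x)}$ with mean $f(x)$ and variance at most $\sigma^2$. Suppose $\chi^2(\nu_t\|\nu_s)\le c(t-s)^2$ for the possible values $s,t$. This covers Gaussian, logistic and Laplace errors, and binary responses with probabilities bounded away from 0 and 1. Take $\ell=(Y-g_1(X))^2-(Y-g_2(X))^2$. Both conditions hold with $\kappa=\max(c,4\sigma^2+4)$.

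**Example 2** (*Fixed design*). Let $Y\sim N(f,\sigma^2I_n)$ with $\sigma$ known, $\mathcal F=\mathcal G=[-\frac12,\frac12]^n$ and $\|g\|^2=n^{-1}\sum_ig_i^2$. Draw independent $\xi_i\sim N(0,n\sigma^2I_n)$ and put $Z_i=Y+\xi_i-\bar\xi$, as in Nemirovski's cloning device [15]. The $Z_i$ are i.i.d. $N(f,n\sigma^2I_n)$ with average $Y$, so any function of $Y$ is a procedure. Here $\chi^2(P_g\|P_f)=\exp(\|f-g\|^2/\sigma^2)-1$. The function $\ell=\|z-g_1\|^2-\|z-g_2\|^2$ has variance $4\sigma^2\|g_1-g_2\|^2$. Thus $\kappa$ depends only on $\sigma$.

Neither example imposes any smoothness on $f$.

### 3.2. *The main theorem.*

**Theorem 1.** *Assume Conditions 1 and 2. Let $N\ge2$ and $\epsilon,\alpha\in(0,1/2]$, and put $H=C_0\kappa^4N^{12}\epsilon^{-16}\alpha^{-4}$, where $C_0$ is an absolute constant. For every $n$ and any $N$ procedures, there are statistics $\hat\Delta_{jk}$ with the following property. Whenever $f\in\mathcal F$ and $r>0$ satisfy*
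$$nr^2\ge H,\qquad P_f^n(L_*>r)\le e^{-H},\tag{3.1}$$
*then, with probability at least $1-\alpha$,*
$$|\hat\Delta_{jk}-\Delta_{jk}|\le\epsilon\,(L_j^2+L_k^2+r^2)\quad\text{for all }j,k,\tag{3.2}$$
*and any index $\hat I$ minimizing $\max_k\hat\Delta_{jk}$ over $j$ satisfies*
$$L_{\hat I}^2\le\min_jL_j^2+12\epsilon r^2.\tag{3.3}$$

**Remarks.** 1. Display (3.1) does not restrict $f$ or the procedures. It holds when $r$ is the larger of $\sqrt{H/n}$ and the $(1-e^{-H})$-quantile of $L_*$. The statistics do not depend on $r$, and $H$ does not depend on $n$.

2. The benchmark in (3.3) is the best fit in hindsight. Its index may vary from sample to sample.

Letting $\epsilon=\alpha\to0$ slowly enough gives the following. The model and the procedures may depend on $n$.

**Corollary 1.** *Fix $\kappa$ and $N$. Let $\Theta_n$ be sets of pairs $(f,r)$ over which, uniformly, $nr^2\to\infty$ and $P_f^n(L_*>r)\to0$. Then there are selection rules with $L_{\hat I}^2=L_*^2+o_p(r^2)$ uniformly over $\Theta_n$. If also $r=O_p(L_*)$, then $L_{\hat I}/L_*\to1$ in probability.*

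The last conclusion is asymptotic optimality in the sense of Li [13], here for arbitrary procedures.

### 3.3. *CV with a refilled training sample.*

Theorem 1 obtains its rule from the minimax theorem. For $N=2$ we now give an explicit rule. It has a much better dependence on $\alpha$, and it needs no control of the size of the losses beyond a lower bound.

Fix $\epsilon,\alpha\in(0,1/2]$ and put $b=1/\epsilon$. Set
$$J=4+2\log_2b,\qquad q=\lceil8\log(4J/\alpha)\rceil,\qquad \gamma=\frac{\alpha}{8(J+1)},$$
$$T=16b^6q\,(2^{12}\kappa b^6+1),\qquad \beta=\gamma^2e^{-16\kappa T}.$$
For $\{j,k\}=\{1,2\}$, let $E_j(g)$ be the set of samples at which $\|\hat f_j-g\|<(1-\epsilon)\|\hat f_k-g\|$. Enumerate a countable dense set $\mathcal F_0\subset\mathcal F$.

Compute $D=D_{12}$, and choose $\delta_1$ if $D=0$. Otherwise take $K\in\{1,\frac12,\frac14,\dots\}$ with $K/2<D\le K$, and put
$$s=\lceil2^{12}\kappa b^6/K^2\rceil,\qquad m=qs,\qquad R=4b^3K.$$
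Choose $\delta_1$ if $m>n$. Otherwise write $Z=(Z^1,W)$, where $W$ holds the last $m$ observations, and define
$$S_j=\bigl\{g\in\mathcal F_0:\ P_g^m\{w:(Z^1,w)\notin E_j(g)\}\le\beta\bigr\},\qquad j=1,2.$$
Then proceed in three steps.

1. *Screen.* If no member of $S_2$ lies within $bK$ of $\hat f_1$, choose $\delta_1$. Failing that, if no member of $S_1$ does, choose $\delta_2$. Otherwise continue.
2. *Refill.* Let $u$ be the first member of $S_1\cup S_2$ within $3R$ of $\hat f_1$. Draw $W'\sim P_u^m$ and compute $g_j=\delta_j(Z^1,W')$ for $j=1,2$.
3. *Vote.* Divide $W$ into $q$ blocks of size $s$. A block votes for $\delta_1$ if its sum of $\ell(\cdot\,;g_1,g_2)$ is negative, and for $\delta_2$ otherwise. Choose by majority, breaking ties arbitrarily.

The procedures are run only on samples of size $n$. The validation size, of order $\log(1/\alpha)/D^2$, is determined by the data.

**Theorem 2.** *Assume Conditions 1 and 2. There is a constant $C=C(\kappa,\epsilon)$ such that, for all $n$, all $\alpha\in(0,1/2]$, any two procedures, every $f\in\mathcal F$ and $\{j,k\}=\{1,2\}$, the inequality*
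$$P_f^n\bigl(L_j<(1-\epsilon)L_k,\ \ nL_k^2>C\log(1/\alpha)\bigr)\ge1-\alpha^C\tag{3.4}$$
*implies that the rule chooses $\delta_j$ with probability at least $1-\alpha$.*

**Corollary 2.** *Fix $\kappa$ and $\epsilon$. Suppose that for $j=1,2$, uniformly over $f\in\mathcal F_{n,j}$, we have $P_f^n(L_j<(1-\epsilon)L_k)\to1$ and $nL_k^2\to\infty$ in probability. If $\alpha\to0$ slowly enough, the rule chooses the better procedure with probability tending to 1, uniformly over $\mathcal F_{n,1}\cup\mathcal F_{n,2}$.*

Unlike Theorem 1 of [20], this allows the identity of the better procedure to change with $n$ in any manner. It does ask for a fixed margin $\epsilon$, whereas [20] lets the margin depend on the confidence level.

### 3.4. *Can the conditions be dropped?*

**Proposition 1.**

(a) *In Example 2, for $c>0$ and $n\ge c$, there are two procedures and two functions $f_1,f_2$ such that $L_j=0$ and $L_k^2=c/n$ under $f_j$. Every rule errs with probability at least $\Phi(-\sqrt c/(2\sigma))$ under one of them.*

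(b) *In Example 2, fix $\lambda\in(0,1)$ and put $\eta=2\lambda^2\log(e/\lambda)$. For large $n$ there are two procedures and sets $\mathcal F_1,\mathcal F_2$ such that, for $f\in\mathcal F_j$, $P(L_j>0)\le\eta$ and always $nL_k^2\ge\sigma^2\log n$. Every rule errs with probability at least $1-e^{-\lambda}-\eta$ for some $f\in\mathcal F_1\cup\mathcal F_2$.*

(c) *Let $n\ge2$, let $f\equiv0$ with standard normal errors, and let $P_X$ be unknown. There are two procedures and two families of designs such that, under family $j$, $L_j=0$ and $L_k^2\ge1/2$ with probability at least $1-1/n$. Every rule errs with probability at least $1/2-1/n$ under some design.*

Part (a) shows that the parametric rate is the exact boundary. Part (b) shows that some confidence must be lost: a failure probability $\eta$ in the hypothesis can force an error probability of order $\sqrt{\eta/\log(1/\eta)}$. So the exponent in (3.4) cannot be below 2, and $e^{-H}$ in (3.1) cannot be replaced by a multiple of $\alpha$. Part (c) shows that the theorems fail for a completely unknown design.

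**Proof.** (a) Use the constant procedures $\delta_j\equiv f_j$ with $\|f_1-f_2\|^2=c/n$, and apply the Neyman–Pearson lemma.

(b) Let $d=\lfloor\sqrt n\rfloor$ and $Q=1-\Phi$. Define $a$ by $dQ(a)=\lambda$, so that $a^2\sim\log n$. Take $d$ disjoint blocks of $p=\lfloor n/d\rfloor$ coordinates. Let $f$ equal $\pm a\sigma/\sqrt p$ on each block and 0 elsewhere; for large $n$ these functions lie in $\mathcal F$. The standardized block means $U_i\sim N(\pm a,1)$ are sufficient.

Let $\mathcal F_1$ and $\mathcal F_2$ correspond to an even and an odd number of minus signs. Procedure $\delta_j$ takes the signs of the $U_i$. If their parity is wrong for $\mathcal F_j$, it flips the sign with the smallest $|U_i|$ (Wagner's decoding rule [18]). For $f\in\mathcal F_j$, the fit $\hat f_k$ has the wrong parity, so $nL_k^2\ge4a^2\sigma^2$.

To bound $P(L_j>0)$, we may by symmetry take all true signs positive. There are two ways to fail. Either two of the $U_i$ are negative, which has probability at most $\lambda^2/2$, or some $U_i=-t<0$ and another lies in $(0,t)$. Concavity of $\log Q$ gives $Q(a\pm t)\le Q(a)e^{\mp ht}$ with $h=\Phi'(a)/Q(a)$. So the second event has probability at most
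$$\lambda\int_0^\infty\min(1,\lambda e^v)\,e^{-v}\,dv=\lambda^2\log(e/\lambda).$$
Hence $P(L_j>0)\le\eta$. Under the uniform prior on the signs, no estimator recovers $f$ exactly with probability above $(1-Q(a))^d\le e^{-\lambda}$. Applying this to $\hat f_{\hat I}$ proves (b).

(c) We use Shamir's secret sharing [16]. Let $p\ge n^3$ be prime, and let $P_X$ be uniform on the graph in $\mathbb F_p^2$ of a polynomial. The polynomial has degree below $n$ in family 1, and is monic of degree $n$ in family 2. With probability at least $1-1/(2n)$ the $n$ abscissae are distinct, and then each family contains exactly one interpolating polynomial. Let $\delta_j$ be 0 on the graph of the one from family $j$, and 1 elsewhere.

Under family $j$ this gives $L_j=0$ and $L_k^2=1-n/p$. Now take a uniform prior on either family. Given distinct abscissae, the ordinates are i.i.d. uniform in both cases. The two mixtures are therefore within $1/(2n)$ in total variation. $\square$

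## 4. Concluding remarks.

In a known noise model, ranking the full-sample fits of arbitrary procedures is possible at every rate slower than the parametric one. This does not conflict with [14], where the distribution is unrestricted, the target is the expected risk, and the procedures can be queried only finitely often.

The results describe what is statistically possible. The rule of Theorem 1 is not constructive, the sets $S_j$ in Theorem 2 are generally infeasible to compute, and the constants are large. Efficient rules, the best dependence of $H$ on $(N,\epsilon,\alpha)$, and the case of an unknown error law remain open.

## 5. Proof of Theorem 1.

### 5.1. *Three lemmas.*

By Condition 1, the $P_f$ are mutually absolutely continuous.

**Lemma 1.** *For $f,g\in\mathcal F$ and any event $B$, $P_f^m(B)^2\le P_g^m(B)\exp(\kappa m\|f-g\|^2)$.*

**Proof.** The likelihood ratio has second moment $(1+\chi^2(P_f\|P_g))^m$ under $P_g^m$. Apply the Cauchy–Schwarz inequality. $\square$

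**Lemma 2.** *For an event $B$ and $0\le m\le n$, let $p_m=P_f^m\{w:(Z_1,\dots,Z_{n-m},w)\in B\}$. Then $P_f^n(\max_mp_m>\beta)\le P_f^n(B)/\beta$.*

**Proof.** The sequence $p_n,p_{n-1},\dots,p_0$ is a nonnegative martingale. Apply Doob's inequality. $\square$

Since $p_0=1_B(Z)$, we have $Z\notin B$ outside the exceptional event whenever $\beta<1$.

The next lemma combines two known ideas. One is amplification by random insertion [1]. The other is the relation between posterior variance and the decrease of Bayes risk, whose Gaussian form is in [10]. The lemma is a local statement in the spirit of [8]. The factor $E\|g-u\|$ is what will let us sum over all scales.

**Lemma 3.** *Let $u\in\mathcal F$, and let $g$ be random, with finitely many values in $\mathcal F$, all within $\rho$ of $u$. Given $g$, let $W\sim P_g^m$. Let $g_1,g_2\in\mathcal G$ be functions of $W$, and let $\mathcal E$ be an event determined by $W$ on which $\|g_1-g_2\|\le K$. Put $\Delta=\|g_1-g\|^2-\|g_2-g\|^2$ and $V=\operatorname{Var}(\Delta\mid W)$. Then*
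$$E[V^21_{\mathcal E}]\le16\kappa^{3/2}K^4\rho^2\,\frac{E\|g-u\|}{\sqrt m}.$$

**Proof.** Let $W_{m+1}$ be one more observation. Let $\bar g_i$ be the posterior mean after $i$ observations, and put $M_i=E\|\bar g_i-g\|^2$. Then $M_m-M_{m+1}=E\|\bar g_{m+1}-\bar g_m\|^2$.

Insert a draw from $P_u$ into $W$ at a uniformly random position. Given $g$, the resulting sample has density $(m+1)^{-1}\sum_i(dP_u/dP_g)(w_i)$ with respect to $P_g^{m+1}$. This density has variance at most $\kappa\|g-u\|^2/(m+1)$. So the total variation distance from $P_g^{m+1}$ is at most $\sqrt\kappa\|g-u\|/(2\sqrt m)$.

Evaluating $\bar g_{m+1}$ on this sample gives a randomized estimator based on $W$, whose squared loss is at most $4\rho^2$. Its Bayes risk is at least $M_m$. Hence
$$M_m-M_{m+1}\le2\rho^2\sqrt\kappa\,E\|g-u\|/\sqrt m.\tag{5.1}$$

Now condition on a value of $W$ in $\mathcal E$. Up to an additive constant, $\Delta=-2\langle g_1-g_2,g\rangle$. Its range has length at most $2K$, so $V\le K^2$. By Condition 2, $\ell=\ell(W_{m+1};g_1,g_2)$ has covariance $V$ with $\Delta$, and variance at most $V+\kappa K^2\le2\kappa K^2$. By the Cauchy–Schwarz inequality,
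$$\frac{V^2}{2\kappa K^2}\le\operatorname{Var}\bigl(E[\Delta\mid W,W_{m+1}]\,\big|\,W\bigr)\le4K^2E\bigl[\|\bar g_{m+1}-\bar g_m\|^2\,\big|\,W\bigr].$$
Integrate over $\mathcal E$ and use (5.1). $\square$

### 5.2. *Reduction to a finite prior.*

We first check that (3.2), together with $L_*\le r$, implies (3.3). Let $j_*$ attain $L_*$. For every $k$,
$$\hat\Delta_{j_*k}\le(1+\epsilon)L_*^2-(1-\epsilon)L_k^2+\epsilon r^2\le3\epsilon r^2.$$
Hence $\hat\Delta_{\hat Ij_*}\le3\epsilon r^2$. Then (3.2) gives $(1-\epsilon)(L_{\hat I}^2-L_*^2)\le6\epsilon r^2$, and (3.3) follows.

Let $\Theta$ be the set of pairs $(f,r)$ satisfying (3.1). Restrict each $\hat\Delta_{jk}$ to a finite grid of mesh at most $\epsilon H/n$ covering $[-1,1]$. Say that a rule *fails* if (3.2) is violated or $L_*>r$.

The action space is finite and the model is dominated. So the randomized rules form a convex weak-$*$ compact set, on which each failure probability is affine and continuous. Suppose that every finitely supported prior on $\Theta$ admits a rule with average failure probability at most $\alpha$. By the minimax theorem, each finite subset of $\Theta$ then admits a rule with maximal failure probability at most $\alpha$. By compactness, so does $\Theta$.

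We therefore fix a prior with finitely many atoms $a=(f_a,r_a)\in\Theta$, each of positive mass. Let $A$ be the random atom and $Z\sim P_{f_A}^n$. Put
$$\theta=\frac\epsilon{16},\qquad t=\frac{\alpha}{3N^3},\qquad T=\frac H{73\kappa},\qquad \beta=\frac{e^{-72\kappa T}}{(2N+2)^2}.$$
For $C_0$ large enough,
$$T\ge\theta^{-2},\qquad \frac{e^{-H}}\beta\le\frac\alpha3,\qquad \frac{6624\,\kappa^{3/2}N^3}{t\theta^8\sqrt T}\le\frac\alpha3.\tag{5.2}$$

### 5.3. *Localization.*

A *scale* is a number $K\in\{1,\frac12,\frac14,\dots\}$, and we write $R=K/\theta$. The scale is *admissible* if $R^2\ge H/n$. In that case put $m=\lceil T/R^2\rceil$, so that
$$m\le n,\qquad T\le mR^2\le2T.$$
Write $Z=(Z^1,W)$, where $W$ holds the last $m$ observations. Everything constructed in this subsection depends only on the scale and on $Z^1$.

Let $B_a$ be the set of samples at which no fit lies in the closed ball of radius $r_a$ about $f_a$. We call this the ball of $a$. An atom $a$ is *retained* if
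$$r_a\le R\quad\text{and}\quad P_{f_a}^m\{w:(Z^1,w)\in B_a\}\le\beta.$$
By Lemma 2 and (5.2), there is an event $\Omega$ of probability at least $1-\alpha/3$ on which $L_*\le r_A$, and on which $A$ is retained at every scale with $R\ge r_A$. All such scales are admissible by (3.1).

Go through the retained atoms in increasing order of $r_a$, breaking ties in a fixed way. Declare $a$ a *center* unless an earlier center lies within $4r_a$ of $f_a$. This greedy covering has two properties:

(i) every retained $a$ has a center within distance $4r_a$;

(ii) distinct centers $c,c'$ satisfy $\|f_c-f_{c'}\|>4\max(r_c,r_{c'})$, so their balls are disjoint.

For a retained $a$, let $\mathcal N_a$ be the set of centers within $6R$ of $f_a$.

**Lemma 4.** *For every retained $a$, $|\mathcal N_a|\le N$ and*
$$\sum_{c\in\mathcal N_a}\|f_c-f_a\|\le4Nr_a+\frac83\,E\Bigl[\sum_jL_j1_{\{L_j\le7R\}}\,\Big|\,Z^1,A=a\Bigr].$$

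**Proof.** For $c\in\mathcal N_a$, Lemma 1 gives
$$P_{f_a}^m\{w:(Z^1,w)\in B_c\}\le(\beta e^{72\kappa T})^{1/2}=\frac1{2N+2}.$$
If $\mathcal N_a$ had $N+1$ members, some sample would therefore place a fit in each of $N+1$ disjoint balls. This is impossible, so $|\mathcal N_a|\le N$. It also follows that, with conditional probability at least $1/2$, the ball of each $c\in\mathcal N_a$ contains a fit $\hat f_{j(c)}$. The indices $j(c)$ are then distinct.

Write $d_c=\|f_c-f_a\|$, and by (i) choose a center $c_0$ with $d_{c_0}\le4r_a$. For $c\ne c_0$ in $\mathcal N_a$, (ii) gives $4r_c<d_c+4r_a$. On the event just described,
$$\tfrac34d_c-r_a\le d_c-r_c\le L_{j(c)}\le7R.$$
Thus, with conditional probability at least $1/2$,
$$\sum_{c\in\mathcal N_a}d_c\le4Nr_a+\frac43\sum_jL_j1_{\{L_j\le7R\}}.$$
The left side is fixed by the conditioning, and the last sum is nonnegative. The claim follows from Markov's inequality. $\square$

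The values of $R$ form a geometric sequence with ratio 2. So $\sum_{R\ge r}r/R\le2$ and $\sum_{R\ge L/7}L/R\le14$. Lemma 4 therefore yields
$$\sum_{K\text{ admissible}}\frac1R\,E\Bigl[1_{\{A\text{ retained}\}}\sum_{c\in\mathcal N_A}\|f_c-f_A\|\Bigr]\le8N+\frac{112}3N\le46N.\tag{5.3}$$

### 5.4. *Local posterior means.*

Fix an ordered pair $(j,k)$, an admissible scale $K$ and a center $c$. Let $\mathcal S_c$ be the set of retained atoms within $6R$ of $f_c$. Define
$$\Delta^c_{jk}=E[\Delta_{jk}\mid Z,\,A\in\mathcal S_c],\qquad \mathcal E_K=\{K/2<D_{jk}\le K\}.$$
Note that $\Delta^c_{jk}$ is a function of $Z$ alone. Say that $(j,k,K,c)$ *misfires* if $A\in\mathcal S_c$, $\mathcal E_K$ occurs, and $|\Delta_{jk}^c-\Delta_{jk}|>\theta K^2$.

Condition on $Z^1$ and on $A\in\mathcal S_c$. Lemma 3 applies with $u=f_c$ and $\rho=6R$. We use Chebyshev's inequality, followed by
$$\frac V{\theta^2K^4}\le t+\frac{V^2}{4t\theta^4K^8}.$$
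Since $m^{-1/2}\le R/\sqrt T$ and $K=\theta R$, this gives
$$P(\text{misfire}\mid Z^1)\le t\,P(A\in\mathcal S_c,\ \mathcal E_K\mid Z^1)+\frac{144\kappa^{3/2}}{t\theta^8\sqrt T}\cdot\frac{E\bigl[\|f_c-f_A\|1_{\{A\in\mathcal S_c\}}\mid Z^1\bigr]}R.$$

Now sum over centers, take expectations, and sum over scales. An atom belongs to at most $N$ of the sets $\mathcal S_c$, and the events $\mathcal E_K$ are disjoint. So the first terms total at most $tN$. The second terms are controlled by (5.3). Summing also over $(j,k)$ and using (5.2),
$$P(\text{some misfire})\le tN^3+\frac{6624\,\kappa^{3/2}N^3}{t\theta^8\sqrt T}\le\frac{2\alpha}3.$$

### 5.5. *The estimates.*

If $D_{jk}=0$, put $\tilde\Delta_{jk}=0$, which is exact. Otherwise let $K$ be the scale with $K/2<D_{jk}\le K$. If it is admissible and some center lies within $5R$ of $\hat f_j$, take the first such center $c$, and let $\tilde\Delta_{jk}$ be $\Delta_{jk}^c$ truncated to $[-3KR,3KR]$. In all other cases put $\tilde\Delta_{jk}=0$.

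Suppose that $\Omega$ occurs and nothing misfires. This has probability at least $1-\alpha$. Put $x=\max(r_A,L_j)$.

*Case $x\le R$.* The scale is admissible and $A$ is retained. By (i), a center within $5R$ of $\hat f_j$ exists. The chosen center is within $6R$ of $f_A$, so $A\in\mathcal S_c$. Also $|\Delta_{jk}|\le K(2R+K)\le3KR$, so truncation cannot increase the error. Hence
$$|\tilde\Delta_{jk}-\Delta_{jk}|\le\theta K^2\le4\theta D_{jk}^2\le8\theta(L_j^2+L_k^2).$$

*Case $x>R$.* Here $|\tilde\Delta_{jk}|\le3\theta x^2$, and
$$|\Delta_{jk}|\le\theta x(L_j+L_k)\le\theta(3x^2+L_k^2)/2.$$

In both cases the error is at most $(\epsilon/2)(L_j^2+L_k^2+r_A^2)$. Rounding $\tilde\Delta_{jk}$ to the grid adds at most $\epsilon H/(2n)\le\epsilon r_A^2/2$. So (3.2) holds, and $L_*\le r_A$. By Section 5.2, this proves Theorem 1. $\square$

## 6. Proof of Theorem 2.

We begin with two deterministic facts. At any sample in $E_j(f)$ we have $\epsilon L_k<D\le2L_k$. Therefore
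$$\max(L_1,L_2)<bD,\qquad L_k^2-L_j^2\ge\epsilon D^2/4.\tag{6.1}$$
At any sample in $E_j(f)\cap E_k(g)$,
$$\frac D{2b}<\|f-g\|<2bD.\tag{6.2}$$
The upper bound follows from (6.1). For the lower bound, let $\Sigma=\|\hat f_k-f\|+\|\hat f_j-g\|$, so that $\Sigma\ge D$. Then
$$\Sigma-2\|f-g\|\le\|\hat f_j-f\|+\|\hat f_k-g\|<(1-\epsilon)\Sigma,$$
which gives the claim.

Suppose first that $f\in\mathcal F_0$, and that the event in (3.4) has probability at least $1-2\alpha^C$. Both $q$ and $\log(1/\beta)$ are at most a constant, depending on $(\kappa,\epsilon)$, times $\log(1/\alpha)$. So for $C$ large, $2\alpha^C/\beta\le\alpha/4$, and the event in (3.4) forces $D>0$ and $m\le n$.

Regard $m,R,Z^1,S_1,S_2$ as defined at every scale $K$ with $m\le n$. By Lemma 2, outside an event of probability $\alpha/4$, the event in (3.4) occurs and $f\in S_j$ at all these scales. Call this the good event.

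We have $mR^2\le T$. So Lemma 1 gives the following for $h\in S_i$ and any $v\in\mathcal F$ with $\|v-h\|\le4R$:
$$P_v^m\{w:(Z^1,w)\notin E_i(h)\}\le\gamma.\tag{6.3}$$

*When the screen can fail.* Let $A_K$ be the event that, at scale $K$, $f\in S_j$ and some $g\in S_k$ lies within $2bK$ of $f$. On $A_K$, let $g$ be the first such element. Both $A_K$ and $g$ are determined by $Z^1$.

On the good event, $\|\hat f_1-f\|<bK$ at the observed scale, by (6.1). Thus the screen chooses $\delta_j$ unless $A_K$ occurs at that scale. It never chooses $\delta_k$.

*The pilot does not depend on the validation data.* Work on $A_K$. Let $h\in S_i$, with $i\in\{1,2\}$, satisfy $\|h-f\|\le4R$. By (6.3) with $v=f$, and since $3\gamma<1$, some sample lies in $E_j(f)\cap E_k(g)\cap E_i(h)$. At that sample $D<4b^2K$ by (6.2). By (6.1), its fits are at distance less than $R$ from both $f$ and $h$. Hence $\|h-f\|<2R$.

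So no member of $S_1\cup S_2$ has distance from $f$ in $[2R,4R]$. On the good event $\|\hat f_1-f\|\le R$. The members within $3R$ of $\hat f_1$ are then exactly those at distance less than $2R$ from $f$. The pilot $u$ therefore equals the first member $u^*$ at distance less than $2R$ from $f$, and $u^*$ is determined by $Z^1$.

We may suppose that an independent synthetic block has been drawn in advance for each scale and each element of $\mathcal F_0$. The fits $g_1,g_2$ computed with $u^*$ are then independent of $W$ given $Z^1$.

*The error at one scale.* We claim that, on $A_K$ and given $Z^1$, the probability that $K/2<D\le K$ and the vote based on $u^*$ is wrong is at most $2\gamma+e^{-q/8}$.

If $\|f-g\|\le K/(4b)$, then (6.3) and (6.2) show that $D<K/2$ with conditional probability at least $1-2\gamma$. The claim follows in this case.

Otherwise, note that $u^*$ is within $4R$ of both $f$ and $g$. By (6.3), the refilled sample lies in $E_j(f)\cap E_k(g)$ with conditional probability at least $1-2\gamma$. In that case $D'=\|g_1-g_2\|>K/(8b^2)$ by (6.2). By (6.1), the mean of $\ell$ has the correct sign and absolute value at least $D'^2/(4b)$. By Condition 2 and Chebyshev's inequality, each block votes wrongly with probability at most
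$$\frac{16\kappa b^2}{sD'^2}\le\frac14.$$
Hoeffding's inequality bounds the error of the majority by $e^{-q/8}$. This proves the claim.

*Summing over scales.* The training sample $Z^1$ grows with $K$. So the smallest $K$ at which $A_K$ occurs is a stopping time, which we call $\tau$. Applying (6.3) and (6.2) at that time gives
$$P(\tau\text{ exists and }D\ge4b^2\tau)\le2\gamma.$$
On the good event, and outside this one, an error at scale $K$ requires $A_K$ and $\tau\le K<8b^2\tau$. This requirement is determined by the training sample at scale $K$, and at most $J$ scales can meet it. The total error probability is therefore at most
$$\frac\alpha4+2\gamma+J\bigl(2\gamma+e^{-q/8}\bigr)\le\frac{3\alpha}4.$$

Finally, let $f\in\mathcal F$ satisfy (3.4), and choose $f_i\in\mathcal F_0$ with $f_i\to f$. By Condition 1, $P_{f_i}^n\to P_f^n$ in total variation. The inequalities defining the event in (3.4) are strict. So by Fatou's lemma, the corresponding event for $f_i$ has $P_{f_i}^n$-probability at least $1-2\alpha^C$ for large $i$. The bound just proved applies to $f_i$, and it passes to the limit. $\square$
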